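\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pd}{\mathcal{P}([d])}
\newcommand{\M}{\mathcal{M}_0}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vone}{\vec{1}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
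\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Exact Solvability Criteria for the Finite-State Ergodic Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ergodic master equation of a Lasry--Lions monotone mean field game with finitely many states. The transition rates may vanish or be unbounded, and the Hamiltonian need not be strictly concave. For smooth data, we show that the equation has a classical solution, unique up to a constant, as soon as the Markov chain of one stationary equilibrium has a single recurrent class. The solution is as regular as the data, up to real analyticity. When the coupling is strongly monotone, this condition is also necessary. For such couplings we further prove that a continuous weak solution exists if and only if some stationary equilibrium satisfies a weaker connectivity condition, and that it is then unique up to a constant. For power costs on a graph, both criteria are explicit.
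\end{abstract}

\maketitle

\noindent{\bf Keywords:} Mean field games, ergodic master equation, degenerate rates, unichain condition

\noindent{\bf AMS Classification:} 49N80, 60J27, 35Q89, 91A16

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we determine when the {\it ergodic master equation} of a monotone finite-state mean field game (MFG) can be solved. The equation is
\begin{align}\tag{ME}\label{ME}
\vr = H(x,\Delta_x U_0(\cdot,\eta))+\sum_{y,z\in[d]}\eta_y D^\eta_{yz} U_0(x,\eta)\gamma^*_z(y,\Delta_y U_0(\cdot,\eta))+F(x,\eta).
\end{align}
Here $x\in[d]:=\{1,\dots,d\}$ is the state of a player, $\eta$ is the distribution of the population, $H$ is the Hamiltonian, $\gamma^*=D_pH$ gives the optimal jump rates, and $F$ is the mean field cost. The unknowns are the {\it value} $\vr\in\R$ and the {\it potential function} $U_0$.

Cohen and Zell \cite[Theorem 2.1]{CZ} proved that \eqref{ME} has a monotone solution of class $\calC^{1,1}$, unique up to a constant. They assume that $F$ is Lasry--Lions monotone, that $F$ and $\gamma^*$ are of class $\calC^{1,1}$, that the rate between any two states is confined to an interval $[\mathfrak a_l,\mathfrak a_u]\subset(0,\iy)$, and that $H$ is uniformly concave on compact sets. Our main results remove the uniform concavity, replace the bounds on the rates by conditions that are necessary and sufficient, and give the optimal regularity of $U_0$.

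\subsection{Background}
MFGs originate in the works of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}. On a finite horizon, the classical theory of the master equation is developed by Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL}. Its finite-state counterpart is due to Bayraktar and Cohen \cite{BC} and to Cecchin and Pelino \cite{CP}. Bertucci \cite{Ber} introduced monotone solutions on finite state spaces. More recently, Gangbo, Munoz, Wu, and Zhang \cite{GMWZ} constructed finite-horizon classical solutions on connected graphs in the presence of an individual noise.

The stationary finite-state system was introduced by Gomes, Mohr, and Souza \cite{GMS}. For nondegenerate diffusions on the torus, Cardaliaguet and Porretta \cite{CaPo} constructed a weak solution of the ergodic master equation, and Cardaliaguet, Maillet, and Yan \cite{CMY} treated the case of a common noise. The finite-state theorem of \cite{CZ} was used in \cite{CZ2} to build approximate Nash equilibria. These constructions of ergodic master fields rely on a noise that the players cannot switch off and on a uniformly convex or concave Hamiltonian. They do not apply, for example, to players who choose arbitrary nonnegative rates at a quadratic cost.

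For a single controller, the role of the recurrent classes of an optimal chain is classical; see Puterman \cite{Put} and Akian and Gaubert \cite{AG}, and see Gu\'eant and Manziuk \cite{GM} for ergodic control on graphs. We are not aware of an earlier necessary and sufficient condition for the solvability of \eqref{ME}.

\subsection{Outline of the Paper and the Main Results}
Both of our criteria concern a single stationary equilibrium. We call it {\it unichain} if its rate matrix has only one recurrent class. We call it {\it trap-free} if players will leave any nonempty set of states that misses part of the equilibrium population, once they are offered an arbitrarily small reward for doing so. The first property implies the second. Our results are as follows.
\begin{itemize}
\item Let $H$ be $\calC^2$, and let $F$ be $\calC^1$ and monotone. A unichain equilibrium yields a classical solution of \eqref{ME} on the whole simplex, unique up to a constant. It is $\calC^{k,\alpha}$, $\calC^\iy$, or analytic when $F$ and $\gamma^*$ are. Without a unichain equilibrium, classical solvability fails for $F$ itself if $F$ is strongly monotone, and in general it fails after adding a suitable linear cost that is the same in all states (Theorem \ref{thm:classical}).
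\item Let $H$ be $\calC^1$, and let $F$ be Lipschitz and strongly monotone. Then \eqref{ME} has a continuous weak solution if and only if there is a trap-free equilibrium. The solution is unique up to a constant (Theorem \ref{thm:weak}).
\end{itemize}
Corollary \ref{cor:H} identifies the $\calC^2$ Hamiltonians for which \eqref{ME} is classically solvable for every monotone $\calC^1$ coupling. Corollary \ref{cor:power} makes both criteria explicit for power costs on a graph.

We do not use discounted equations. In the unichain case, we compare the equilibrium flow with the flow of players who keep using the stationary rates. This gives exponential convergence directly. In the trap-free case there may be no spectral gap, and the natural estimates bound the distance to equilibrium only in $L^2(\R_+)$, whereas the construction of $U_0$ calls for $L^1(\R_+)$. We close this gap with a length estimate for the path traced by the potential.

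\subsection{Organization of the Paper}
Section \ref{sec:model} contains the model and the statements, and Section \ref{sec:lemmas} the auxiliary lemmas. Sections \ref{sec:stat} and \ref{sec:MFG} treat the stationary and the time-dependent MFG systems. Weak solutions are studied in Section \ref{sec:weak} and classical solutions in Section \ref{sec:classical}. The corollaries are proved in Section \ref{sec:cor}.

\subsection{Notation and Basic Definitions}
Fix $d\ge2$. We write $\R_+=[0,\iy)$, $\Pd$ for the probability simplex, $(e_x)$ for the standard basis, $\one_B$ for the indicator vector of $B\subseteq[d]$, $\vone=\one_{[d]}$, and $\M=\{m\in\R^d:m\cdot\vone=0\}$. For $u\in\R^d$, set $\Delta_xu=(u_y-u_x)_{y\in[d]}$ and $\osc u=\max u-\min u$. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\iy$. Inequalities between vectors are componentwise, and measures multiply matrices from the left. The constants $c,C>0$ may change from line to line.

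A function on $\Pd$ is of a given smoothness class if it extends to a function of that class on a neighborhood of $\Pd$ in its affine hull. This is a local property. The derivative $DK(\eta)$ of such a function acts on $\M$, and $D^\eta_{yz}K=DK(\eta)(e_z-e_y)$. We identify $K:[d]\times\Pd\to\R$ with the vector-valued map $K(\eta)=K(\cdot,\eta)$, and call it {\it (Lasry--Lions) monotone} if $(K(\eta)-K(\hat\eta))\cdot(\eta-\hat\eta)\ge0$ for all $\eta,\hat\eta$.

A {\it rate matrix} $Q$ has nonnegative off-diagonal entries and satisfies $Q\vone=0$. Its $x$-th row is $Q_x$. A set $B$ is {\it closed} for $Q$ if $Q_{xy}=0$ whenever $x\in B$ and $y\notin B$. We use the following standard facts. The dimension of $\ker Q$ is the number of recurrent classes, each element of $\ker Q$ is constant on each recurrent class, and $Qe^{tQ}$ decays exponentially. If there is one recurrent class, $Q$ is called {\it unichain}. It then has a unique stationary distribution, and
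\begin{align}\label{mixing}
|me^{tQ}|\le Ce^{-ct}|m|,\qquad m\in\M,\quad t\ge0.
\end{align}

\section{The model and the main results}\label{sec:model}

\subsection{Description of the MFG}
For each state $x$, fix a nonempty {\it action set}
\[
\A_x\subseteq\{a\in\M: a_y\ge0\text{ for all }y\ne x\}.
\]
A representative player in state $x$ chooses a vector of jump rates $\alpha(t,x)\in\A_x$. Given the flow $\mu$ of the population, the player controls a jump process $X$ so as to minimize
\[
\limsup_{T\to\iy}\frac1T\,\mathbb E\int_0^T\big\{f(X_t,\alpha(t,X_t))+F(X_t,\mu(t))\big\}dt,
\]
where $f(x,\cdot):\A_x\to\R$. In equilibrium, $\mu(t)$ is the law of $X_t$. The Hamiltonian is the concave function
\[
H(x,p):=\inf_{a\in\A_x}\{f(x,a)+a\cdot p\},\qquad p\in\R^d.
\]

\subsection{Assumptions}
Two assumptions are in force throughout the paper.
\begin{itemize}
\item[($B_1$)] The infimum defining $H$ is always attained, and $H(x,\cdot)$ is of class $\calC^1$.
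\item[($B_2$)] $F$ is Lipschitz and monotone.
\end{itemize}
A minimizer is a supergradient of $H(x,\cdot)$, so it is unique and equals $\gamma^*(x,p):=D_pH(x,p)$. Assumption ($B_1$) holds if $\A_x$ is closed and convex and $f(x,\cdot)$ is continuous, strictly convex, and superlinear. The next two assumptions are used only where stated.
\begin{itemize}
\item[($B_3$)] $H(x,\cdot)$ is of class $\calC^2$ and $F$ is of class $\calC^1$.
\item[($B_4$)] $F$ is {\it strongly monotone}: $(F(\eta)-F(\hat\eta))\cdot(\eta-\hat\eta)\ge\kappa|\eta-\hat\eta|^2$ for some $\kappa>0$.
\end{itemize}
The hypotheses of \cite{CZ} imply ($B_1$)--($B_3$). For $u\in\R^d$, define
\[
\HH(u):=\big(H(x,\Delta_xu)\big)_{x\in[d]},\qquad Q(u):=D\HH(u)=\big(\gamma^*_y(x,\Delta_xu)\big)_{x,y\in[d]}.
\]
Then $Q(u)$ is a rate matrix, and $\HH(u+k\vone)=\HH(u)$ for $k\in\R$.

\subsection{The MFG Systems}
The stationary system, for $(\bar\vr,\bar u,\bar\mu)\in\R\times\R^d\times\Pd$, is
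\begin{align}\tag{MFG$_0$}\label{MFG0}
\HH(\bar u)+F(\bar\mu)=\bar\vr\,\vone,\qquad \bar\mu\, Q(\bar u)=0.
\end{align}

\begin{definition}[Unichain and Trap-Free Solutions]
A solution $(\bar\vr,\bar u,\bar\mu)$ of \eqref{MFG0} is \emph{unichain} if $Q(\bar u)$ is unichain. A \emph{trap} is a nonempty set $B\subseteq[d]$ with $\bar\mu(B)<1$ that is closed for $Q(\bar u+s\one_B)$ for some $s>0$. The solution is \emph{trap-free} if it has no trap.
\end{definition}

The two notions are parallel: a solution is unichain exactly when there is no such set $B$ with $s=0$.

\begin{proposition}[Stationary System]\label{prop:stat}
Let $(\bar\vr,\bar u,\bar\mu)$ solve \eqref{MFG0}.
\begin{enumerate}[(i)]
\item If it is unichain, then it is trap-free, and it is the only solution up to adding a constant to $\bar u$.
\item If it is not unichain, there is $m\in\M\setminus\{0\}$ such that $mQ(\tilde u)=0$ for every solution $(\tilde\vr,\tilde u,\tilde\mu)$.
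\item If it is trap-free and $\HH(w)=\HH(\bar u)$, then $w-\bar u$ attains its maximum at every point of $\supp\bar\mu$.
\end{enumerate}
\end{proposition}

The time-dependent system, for $\calC^1$ curves $u$ in $\R^d$ and $\mu$ in $\Pd$, is
\begin{align}\tag{MFG}\label{MFG}
-\dot u=\HH(u)+F(\mu)-\vr\,\vone,\qquad \dot\mu=\mu\, Q(u).
\end{align}

\begin{proposition}[Time-Dependent System]\label{prop:MFG}
Let $(\bar\vr,\bar u,\bar\mu)$ solve \eqref{MFG0}, and consider \eqref{MFG} on $\R_+$ with $\vr=\bar\vr$ and $\mu(0)=\eta\in\Pd$.
\begin{enumerate}[(i)]
\item At most one solution converges to $(\bar u,\bar\mu)$ as $t\to\iy$.
\item Suppose that $(\bar\vr,\bar u,\bar\mu)$ is unichain, and that either $\gamma^*$ is locally Lipschitz or ($B_4$) holds. Then there is a solution satisfying
\begin{align}\label{decay}
|u(t)-\bar u|+\int_t^\iy|\mu(s)-\bar\mu|\,ds\le\omega(t),\qquad t\ge0,
\end{align}
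where $\omega(t)=Ce^{-ct}$ does not depend on $\eta$.
\item Suppose that $(\bar\vr,\bar u,\bar\mu)$ is trap-free and that ($B_4$) holds. Then there is a solution satisfying \eqref{decay}, where $\omega$ is bounded, tends to zero, and does not depend on $\eta$.
\end{enumerate}
\end{proposition}

Under \eqref{decay} the curve $\mu$ is Lipschitz, and therefore $\mu(t)\to\bar\mu$.

\subsection{The Master Equation}
In vector notation, \eqref{ME} reads
\begin{align}\label{MEvec}
\vr\,\vone=\HH(U_0(\eta))+DU_0(\eta)\big[\eta\,Q(U_0(\eta))\big]+F(\eta).
\end{align}
A solution is {\it classical} if $U_0\in\calC^1(\Pd)$. The following notion is that of \cite{CaPo}, with continuity in place of Lipschitz continuity.

\begin{definition}[Weak Solution]
A pair $(\vr,U_0)$ with $U_0$ continuous is a \emph{weak solution} of \eqref{ME} if, for every $\eta\in\Pd$, the system \eqref{MFG} has a solution on $\R_+$ with $\mu(0)=\eta$ and $u(t)=U_0(\mu(t))$ for all $t$. We call $(u,\mu)$ a \emph{characteristic}.
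\end{definition}

Classical solutions are weak solutions, by Peano's theorem and the chain rule. Conversely, a weak solution of class $\calC^1$ is classical, as one sees by differentiating $U_0(\mu(t))$ at $t=0$.

\begin{theorem}[Weak Solutions]\label{thm:weak}\leavevmode
\begin{enumerate}[(i)]
\item Under the hypotheses of part (ii) or of part (iii) of Proposition \ref{prop:MFG}, \eqref{ME} has a weak solution $(\bar\vr,U_0)$ such that $U_0$ is monotone and $U_0(\bar\mu)=\bar u$.
\item Under the same hypotheses, every weak solution equals $(\bar\vr,U_0+k\vone)$ for some $k\in\R$.
\item Under ($B_4$), \eqref{ME} has a weak solution if and only if \eqref{MFG0} has a trap-free solution.
\end{enumerate}
\end{theorem}

For $\ell\in\R^d$, set $F^\ell(x,\eta):=F(x,\eta)+\ell\cdot\eta$. The added cost is the same in every state. It changes neither the assumptions nor the pairs $(\bar u,\bar\mu)$ that occur in solutions of \eqref{MFG0}.

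\begin{theorem}[Classical Solutions]\label{thm:classical}
Assume ($B_3$).
\begin{enumerate}[(i)]
\item If \eqref{MFG0} has a unichain solution $(\bar\vr,\bar u,\bar\mu)$, then \eqref{ME} has a classical solution $(\bar\vr,U_0)$ such that $U_0$ is monotone and $U_0(\bar\mu)=\bar u$. Up to adding a constant to $U_0$, it is the only weak solution.
\item If in addition $F$ and $\gamma^*$ are both of class $\calC^k$, locally $\calC^{k,\alpha}$ ($k\ge1$, $0<\alpha\le1$), $\calC^\iy$, or real analytic, then $U_0$ is of the same class on $\Pd$.
\item If \eqref{MFG0} has no unichain solution, then there is $\ell\in\R^d$ such that \eqref{ME} with the cost $F^\ell$ has no classical solution. Under ($B_4$), one can take $\ell=0$.
\end{enumerate}
\end{theorem}

Thus a unichain solution exists if and only if \eqref{ME} is classically solvable for every $F^\ell$. Under ($B_4$), this is also equivalent to classical solvability for $F$ alone.

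\begin{corollary}[Well-Posed Hamiltonians]\label{cor:H}
Let $H$ be of class $\calC^2$. Then \eqref{ME} has a classical solution for every monotone $F$ of class $\calC^1$ if and only if $\HH$ induces a diffeomorphism of $\R^d/\R\vone$. In that case \eqref{MFG0} has a unichain solution for every such $F$.

Call a transition $y\to z$ \emph{forced} if $\inf_{a\in\A_y}a_z>0$. The above condition holds whenever some state can be reached from every other state through forced transitions.
\end{corollary}

In \cite{CZ} all transitions are forced, so Theorem \ref{thm:classical} and Corollary \ref{cor:H} contain \cite[Theorem 2.1]{CZ}. In the next example no transition is forced.

\begin{corollary}[Power Costs on a Graph]\label{cor:power}
Fix a connected undirected graph on $[d]$ and $q>1$. Suppose that players choose arbitrary nonnegative rates along the edges, at the cost $f(x,a)=\frac1q\sum_{y\sim x}a_y^q$, and assume ($B_4$). There is a unique $\bar\mu\in\Pd$ supported in $W:=\argmin_xF(x,\bar\mu)$, and the following holds.
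\begin{enumerate}[(i)]
\item \eqref{ME} has a weak solution if and only if $\supp\bar\mu$ lies in one connected component of the subgraph induced by $W$. On the complete graph this is always so.
\item If $q<2$ and $F$ is of class $\calC^1$, then \eqref{ME} has a classical solution if and only if $W$ is a single state.
\end{enumerate}
\end{corollary}

For instance, on the complete graph with $q<2$ and $F(x,\eta)=\eta_x$, there is a weak solution but no classical one. On the path $1\sim2\sim3$ with $F(\eta)=\eta+e_2$, we have $W=\supp\bar\mu=\{1,3\}$, so there is no weak solution, although every state is accessible from every other.

\begin{remark}[Sharpness and scope]\leavevmode
\begin{enumerate}[(a)]
\item The regularity in Theorem \ref{thm:classical} (ii) is optimal. Take $\A_x=\{\bar\mu-e_x\}$, $f=0$, and $F(x,\eta)=|\eta-\bar\mu|^s$ with $s>1$. Then $U_0=F/s$.
\item Assumption ($B_4$) cannot be dropped from either equivalence. Consider the power cost on the complete graph, and let $q'=q/(q-1)$. For $F=0$, the function $U_0=0$ is a classical solution, but $Q(0)=0$ is not unichain. For $F(x,\eta)=\eta_1$, the stationary solutions with $\bar u=0$ are trap-free, but there is no weak solution. Indeed, along a characteristic $\frac d{dt}\osc u\ge(\osc u)^{q'}/q'$ almost everywhere, so boundedness forces $\osc u\equiv0$. Then $\mu$ and $u$ are constant, and $\vr=\eta_1$ for every $\eta$, which is absurd.
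\item Theorem \ref{thm:classical} needs $H\in\calC^2$. For power costs with $q\ge2$ we settle weak solvability, but we do not determine the regularity of the weak solution.
\end{enumerate}
\end{remark}

\subsection{Proofs Outline}
We define $U_0(\eta)$ as the initial value $u(0)$ of the solution in Proposition \ref{prop:MFG}. Its regularity follows from the implicit function theorem, applied along the whole trajectory. The necessity statements come from examining a solution near a stationary point. Lemmas \ref{lem:TV} and \ref{lem:length} and Section \ref{sec:trapfree} serve only the trap-free case, and are not needed for Theorem \ref{thm:classical}.

\section{Preliminary Lemmas}\label{sec:lemmas}

For $u,w\in\R^d$, define
\[
Q[u,w]:=\int_0^1Q(w+s(u-w))\,ds,\qquad \calD(u,w):=\HH(u)+Q(u)(w-u)-\HH(w).
\]
The first is a rate matrix, and
\begin{align}\label{meanvalue}
\HH(u)-\HH(w)=Q[u,w](u-w).
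\end{align}
In particular, $\HH_x(u)\le\HH_x(w)$ whenever $u-w$ attains its maximum at $x$.

\begin{lemma}\label{lem:basic}
Let $u,w\in\R^d$.
\begin{enumerate}[(i)]
\item If $\HH(u)-\HH(w)\in\R\vone$, then $\HH(u)=\HH(w)$. If moreover $Q(w)$ is unichain, then $u-w\in\R\vone$.
\item $\calD_x(u,w)\ge0$, with equality if and only if $Q_x(u)=Q_x(w)$.
\item For $s>0$, a set $B$ is closed for $Q(u+s\one_B)$ if and only if $\HH_x(u+s\one_B)=\HH_x(u)$ for all $x\in B$. In that case $B$ is closed for $Q(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), evaluate \eqref{meanvalue} at a maximum and at a minimum of $u-w$. Every positive entry of $Q(w)$ is also positive in $Q[u,w]$. So if $Q(w)$ is unichain, then $Q[u,w]$ is unichain and has kernel $\R\vone$. Part (ii) follows from $\calD_x(u,w)=f(x,Q_x(u))+Q_x(u)\cdot w-\HH_x(w)$ and the uniqueness of the minimizer. For (iii), note that for $x\in B$ the function $s\mapsto\HH_x(u+s\one_B)$ is concave, with the continuous derivative $-\sum_{y\notin B}Q_{xy}(u+s\one_B)\le0$.
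\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $t\mapsto Q(t)$ be a continuous family of rate matrices, and let $-\dot w=Q(t)w+\chi$. If $\|\cdot\|$ denotes either $|\cdot|_\iy$ or $\osc$, then $\|w(t)\|\le\|w(s)\|+\int_t^s\|\chi\|$ for $t\le s$.
\end{lemma}

\begin{proof}
We have $w(t)=P(t,s)w(s)+\int_t^sP(t,r)\chi(r)dr$, where the transition matrices $P(t,s)$ generated by $Q(\cdot)$ are stochastic.
\end{proof}

The next identity is the Lasry--Lions computation \cite{LL,GMS}.

\begin{lemma}[Duality]\label{lem:dual}
Let $(u,\mu)$ and $(\tilde u,\tilde\mu)$ solve \eqref{MFG} with constants $\vr$ and $\tilde\vr$. Then
\begin{align}
\frac d{dt}\,\mu\cdot(u-\tilde u)&=-\mu\cdot\calD(u,\tilde u)-\mu\cdot(F(\mu)-F(\tilde\mu))+\vr-\tilde\vr,\label{dual1}\\
\frac d{dt}\,(\mu-\tilde\mu)\cdot(u-\tilde u)&=-\mu\cdot\calD(u,\tilde u)-\tilde\mu\cdot\calD(\tilde u,u)-(\mu-\tilde\mu)\cdot(F(\mu)-F(\tilde\mu)).\label{dual2}
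\end{align}
Each of the three terms on the right of \eqref{dual2} is nonpositive.
\end{lemma}

\begin{proof}
The product rule gives \eqref{dual1}. Exchange the two solutions and add.
\end{proof}

From now on, whenever a solution $(\bar\vr,\bar u,\bar\mu)$ of \eqref{MFG0} is fixed, we write
\[
\bar Q:=Q(\bar u),\qquad \hat\HH(v):=\HH(\bar u+v)-\HH(\bar u)=\bar Qv-\calD(\bar u,\bar u+v).
\]
The following estimate takes the place of uniform concavity. It uses $\calD$ to control the rates rather than the potential.

\begin{lemma}\label{lem:coerc}
Let $\bar Q$ be unichain and $\gamma^*$ locally Lipschitz. There is $C$ such that, for every interval $[t,T]$, every continuous $u$, and every solution of $\dot\mu=\mu Q(u)$ in $\Pd$,
\[
\int_t^T|\mu-\bar\mu|^2\le C|\mu(t)-\bar\mu|^2+C\int_t^T\mu\cdot\calD(u,\bar u).
\]
\end{lemma}

\begin{proof}
Put $a^x:=Q_x(u)-\bar Q_x\in\M$. Expanding $\HH$ at $\bar u$, we find $K\ge1$ such that
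\[
0\le\calD_x(u,\bar u+w)\le\calD_x(u,\bar u)+a^x\cdot w+K|w|^2,\qquad |w|\le1.
\]
The choice $w=-a^x/(2K\max\{1,|a^x|\})$ gives $\min\{|a^x|,|a^x|^2\}\le4K\calD_x(u,\bar u)$.

The difference $m:=\mu-\bar\mu$ solves $\dot m=m\bar Q+j^1+j^2$, where $j^1$ is the sum of $\mu_xa^x$ over the states with $|a^x|>1$, and $j^2$ is the sum over the others. By Jensen's inequality, $|j^1|+|j^2|^2\le C\mu\cdot\calD(u,\bar u)$. Duhamel's formula and \eqref{mixing} give $m=m^0+m^1+m^2$, with
\[
\int_t^T|m^0|^2\le C|m(t)|^2,\qquad\int_t^T\big(|m^1|+|m^2|^2\big)\le C\int_t^T\mu\cdot\calD(u,\bar u).
\]
Since $|m|\le2$, we have $|m|^2\le2|m^1|+\frac12|m|^2+\frac12|m^0+m^2|^2$. Integrating finishes the proof.
\end{proof}

The next lemma allows $\bar Q$ to have any number of recurrent classes.

\begin{lemma}[Total Variation Bound]\label{lem:TV}
There are $\eps_0,C>0$ with the following property. If $\chi$ is continuous, $X:=\int_0^\iy|\chi|\le\eps_0$, and $v$ solves $-\dot v=\hat\HH(v)+\chi$ on $\R_+$ with $v(t)\to0$, then
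\[
\sup_t|v(t)|_\iy\le X,\qquad \int_0^\iy\big(|\hat\HH(v)|+|\dot v|\big)\le CX.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{meanvalue} and Lemma \ref{lem:comp}. For the second, it suffices to estimate $y:=\hat\HH(v)=\bar Qv-R$, where $R:=\calD(\bar u,\bar u+v)\ge0$. Let $\calR$ and $\calT$ be the sets of recurrent and transient states of $\bar Q$. As subscripts they denote the corresponding subvectors and diagonal blocks.

Take a stationary distribution $\pi$ of $\bar Q$ with support $\calR$. Integrating $-\pi\cdot\dot v=-\pi\cdot R+\pi\cdot\chi$ gives $\int|R_\calR|\le CX$. Since $\calR$ is closed,
\[
(\bar Qv)_\calR(t)=\int_t^\iy\bar Q_\calR e^{(s-t)\bar Q_\calR}(\chi-R)_\calR(s)\,ds.
\]
The kernel is integrable, so $\int|y_\calR|\le CX$.

Next, $-\dot y=Q(\bar u+v)(y+\chi)$. Hence $-\dot y_\calT=Q(\bar u+v)_\calT\, y_\calT+\zeta$, with $\int|\zeta|\le CX$. The eigenvalues of $\bar Q_\calT$ have negative real parts, so $\langle\bar Q_\calT\xi,\xi\rangle\le-2c\|\xi\|^2$ for a suitable scalar product. If $\eps_0$ is small, $Q(\bar u+v)_\calT$ satisfies the same inequality with $c$ in place of $2c$. Thus $\frac d{dt}\|y_\calT\|\ge c\|y_\calT\|-\|\zeta\|$ almost everywhere. As $y(t)\to0$, integration gives $\int|y_\calT|\le CX$.
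\end{proof}

Our last tool is geometric. It belongs to the circle of length estimates for self-contracted curves. The averaging over directions in its proof goes back to Manselli and Pucci \cite{MP}, see also \cite{DDDL}, and an induction on dimension is used by Stepanov and Teplitskaya \cite{ST}. We prove the form that we need.

\begin{lemma}[Length Estimate]\label{lem:length}
For each $\eps>0$ there is $C=C(d,\eps)$ with the following property. Let $p_1,\dots,p_{N+1}\in\R^d$, let $n_1,\dots,n_N$ be unit vectors, and suppose that $n_i\cdot(p_i-p_j)\ge\beta_i\ge0$ for all $1\le i<j\le N+1$. Then
\[
\sum_{i=1}^N\beta_i\le\eps\sum_{i=1}^N|p_{i+1}-p_i|+C\max_{i,k\le N}n_k\cdot(p_i-p_{N+1}).
\]
\end{lemma}

\begin{proof}
A {\it block} is a set $I$ of consecutive indices in $\{1,\dots,N\}$. Put $\beta(I)=\sum_{i\in I}\beta_i$ and $L(I)=\sum_{i\in I}|p_{i+1}-p_i|$. Let $\calN(I)$ be the convex hull of $\{0\}\cup\{n_i:i\in I\}$, and set
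\[
\Gamma(I):=\max_{i\in I,\ \xi\in\calN(I)}\ \min_{j>\max I}\ \xi\cdot(p_i-p_j),\qquad\Gamma(\emptyset):=0.
\]
Then $\Gamma$ is nonnegative, nondecreasing under inclusion, and $\Gamma(\{i\})\ge\beta_i$. Call $I$ {\it $(r,\theta)$-flat} if the vectors $n_i$, $i\in I$, lie within distance $\theta$ of a common $r$-dimensional subspace. We prove by induction on $r$ that, for every $\eps>0$, there are $\theta,c\in(0,1)$ depending only on $r$ and $\eps$ such that
\begin{align}\label{flat}
\Gamma(I)\ge c\big(\beta(I)-\eps L(I)\big)\qquad\text{for every $(r,\theta)$-flat block $I$.}
\end{align}
The case $r=d$, $I=\{1,\dots,N\}$ implies the lemma. For $r=0$ and $\theta=1/2$, only the empty block is flat.

Fix $\eps\in(0,1)$, and let $\theta,c$ be the constants for $r-1$ and $\eps$. Let $I$ be $(r,\theta')$-flat with subspace $V$, where $\theta'\le\theta/2$ is chosen below, and let $\Pi$ be the orthogonal projection onto $V$. From left to right, cut off from $I$ the shortest blocks $J_1,J_2,\dots$ that are not $(r-1,\theta)$-flat. The remainder $J_0$ is $(r-1,\theta)$-flat, possibly empty.

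For $a\ge1$, the block $J_a$ is an $(r-1,\theta)$-flat block followed by one index. Therefore $2\Gamma(J_a)\ge c(\beta(J_a)-\eps L(J_a))$. Let $(i_a,\xi_a)$ attain $\Gamma(J_a)$. For $k\in J_a$ and $j>\max J_a$, we have $n_k\cdot(p_{i_a}-p_j)\ge n_k\cdot(p_{i_a}-p_k)\ge-L(J_a)$. Hence every $\xi$ in the set
\[
\Xi_a:=\tfrac12\xi_a+\tfrac{c\eps}4\calN(J_a)\subseteq\calN(J_a)
\]
satisfies
\begin{align}\label{gain}
\xi\cdot(p_{i_a}-p_j)\ge h_a:=\tfrac c4\big(\beta(J_a)-2\eps L(J_a)\big),\qquad j>\max J_a.
\end{align}
The vectors $\Pi n_k$, $k\in J_a$, do not all lie within $\theta/2$ of any one proper subspace of $V$. Choosing $r$ of them successively, we see that $\Pi\calN(J_a)$ contains a simplex of volume at least $(\theta/2)^r/r!$. So $\Pi\Xi_a$ fills at least a fraction $c_1=c_1(r,\eps)>0$ of the unit ball of $V$. By averaging over this ball, we find $\zeta\in V$ such that
\[
\sum_{a\in E}h_a\ge c_1\sum_{a\ge1}h_a,\qquad\text{where }E:=\{a\ge1:h_a>0,\ \zeta\in\Pi\Xi_a\}.
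\]
For $a\in E$, pick $\zeta_a\in\Xi_a$ with $\Pi\zeta_a=\zeta$. Any two of these vectors differ by at most $2\theta'$. If $E=\{a_1<\dots<a_s\}$ and $j>\max I$, then \eqref{gain} gives
\[
\zeta_{a_s}\cdot(p_{i_{a_1}}-p_j)=\sum_{l<s}\zeta_{a_s}\cdot(p_{i_{a_l}}-p_{i_{a_{l+1}}})+\zeta_{a_s}\cdot(p_{i_{a_s}}-p_j)\ge\sum_{a\in E}h_a-2\theta'L(I).
\]
Thus $\Gamma(I)\ge c_1\sum_{a\ge1}h_a-2\theta'L(I)$, and this also holds if $E$ is empty. With $c_2:=cc_1/4$ and $\theta'\le c_2\eps/2$, we obtain $\Gamma(I)\ge c_2(\beta(I\setminus J_0)-3\eps L(I))$. We also have $\Gamma(I)\ge\Gamma(J_0)\ge c_2(\beta(J_0)-\eps L(I))$. Adding the two bounds proves \eqref{flat} for $r$ and $4\eps$, which completes the induction.
\end{proof}

\section{Proof of Proposition \ref{prop:stat}}\label{sec:stat}

Let $(\tilde\vr,\tilde u,\tilde\mu)$ and $(\hat\vr,\hat u,\hat\mu)$ be any two solutions of \eqref{MFG0}. They are constant solutions of \eqref{MFG}, so \eqref{dual2} gives $\hat\mu\cdot\calD(\hat u,\tilde u)=0$. By Lemma \ref{lem:basic} (ii),
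\begin{align}\label{exchange}
\hat\mu\,Q(\tilde u)=\hat\mu\,Q(\hat u)=0.
\end{align}

\subsection{Proof of (i)}
By Lemma \ref{lem:basic} (iii), a trap would be closed for $\bar Q$. This is impossible, since every nonempty closed set contains the recurrent class $\supp\bar\mu$. By \eqref{exchange}, the measure of any other solution is stationary for $\bar Q$, and so equals $\bar\mu$. Lemma \ref{lem:basic} (i) then identifies its value and its potential.

\subsection{Proof of (ii)}
If two solutions have different measures, then by \eqref{exchange} we may take $m$ to be their difference. Otherwise, Lemma \ref{lem:basic} (i) gives $\HH(\tilde u)=\HH(\bar u)$ for every solution. Each stationary distribution $\nu$ of $\bar Q$ then satisfies $\nu\cdot\calD(\bar u,\tilde u)=\nu\bar Q(\tilde u-\bar u)=0$, and hence $\nu Q(\tilde u)=\nu\bar Q=0$. Let $m$ be the difference of two distinct such distributions.

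\subsection{Proof of (iii)}
Let $B$ be the set where $w-\bar u$ is maximal. For small $s>0$, the vector $w-\bar u-s\one_B$ is still maximal on $B$. For $x\in B$, \eqref{meanvalue} gives
\[
\HH_x(\bar u)=\HH_x(w)\le\HH_x(\bar u+s\one_B)\le\HH_x(\bar u).
\]
By Lemma \ref{lem:basic} (iii), $B$ is closed for $Q(\bar u+s\one_B)$. It is not a trap, so $\bar\mu(B)=1$.\qed

\section{Proof of Proposition \ref{prop:MFG}}\label{sec:MFG}

Throughout this section we write
\[
v:=u-\bar u,\qquad m:=\mu-\bar\mu,\qquad\varphi:=F(\mu)-F(\bar\mu),
\]
so that $|\varphi|\le C|m|$. No constant depends on $\eta$.

\subsection{Proof of (i)}
Let $(u,\mu)$ and $(\tilde u,\tilde\mu)$ be two such solutions. The product $(\mu-\tilde\mu)\cdot(u-\tilde u)$ vanishes at $0$ and at infinity, so \eqref{dual2} gives
\begin{align}\label{nodiss}
\mu\cdot\calD(u,\tilde u)=\tilde\mu\cdot\calD(\tilde u,u)=0\qquad\text{on }\R_+.
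\end{align}
By Lemma \ref{lem:basic} (ii), both $\mu$ and $\tilde\mu$ solve the linear equation $\dot\nu=\nu Q(u)$, so they coincide. Now \eqref{meanvalue} and Lemma \ref{lem:comp} show that $|u-\tilde u|_\iy$ is nondecreasing. It tends to zero, so $u=\tilde u$.

\subsection{Proof of (ii)}
We first solve \eqref{MFG} on $[0,T]$ with $\mu(0)=\eta$ and $u(T)=\bar u$. Given a continuous flow of measures, the backward equation has a unique solution, and $|v|\le CT$ by Lemma \ref{lem:comp}. The forward equation then produces a new flow, whose Lipschitz constant is bounded in terms of $T$. This map between flows is continuous, and Schauder's theorem provides a fixed point.

Put $\psi(t):=\int_t^T|m|^2$. By \eqref{dual1}, and because $-\dot v\le\bar Qv+\varphi$,
\[
\int_t^T\mu\cdot\big(\calD(u,\bar u)+\varphi\big)=\mu(t)\cdot v(t)\le\int_t^T\big(\mu(t)e^{(s-t)\bar Q}\big)\cdot\varphi(s)\,ds.
\]
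Subtract $\int_t^T\bar\mu\cdot\varphi$ from both sides. By \eqref{mixing} and the Cauchy--Schwarz inequality,
\begin{align}\label{key}
\int_t^T\big(\mu\cdot\calD(u,\bar u)+m\cdot\varphi\big)\le\int_t^T\big(m(t)e^{(s-t)\bar Q}\big)\cdot\varphi(s)\,ds\le C|m(t)|\,\psi(t)^{1/2}.
\end{align}
Both terms on the left are nonnegative. Using either Lemma \ref{lem:coerc} or ($B_4$), we get $\psi\le C|m|^2+C|m|\psi^{1/2}$. Hence $\psi\le C|m|^2=-C\dot\psi$, and $\psi(t)\le Ce^{-2ct}$ uniformly in $T$. Summing over unit intervals gives $\int_t^T|m|\le Ce^{-ct}$, and then Lemma \ref{lem:comp} gives $|v(t)|\le Ce^{-ct}$. The solutions and their derivatives are thus bounded uniformly in $T$. A locally uniform limit along a sequence $T\to\iy$ has the required properties.

\subsection{Proof of (iii)}\label{sec:trapfree}
For $\sigma\in(0,1]$, set
\[
\HH^\sigma_x(u):=\HH_x(u)+\sigma(\bar\mu-e_x)\cdot(u-\bar u).
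\]
This Hamiltonian satisfies ($B_1$), with the action sets $\A_x+\sigma(\bar\mu-e_x)$. The triple $(\bar\vr,\bar u,\bar\mu)$ is a unichain solution of the corresponding stationary system. Part (ii) therefore gives a solution $(u,\mu)$ of the perturbed system, for which
\begin{align}\label{vsigma}
-\dot v=\hat\HH(v)+\chi,\qquad\chi:=\varphi+\sigma\big((\bar\mu\cdot v)\vone-v\big),\qquad v(t)\to0,
\end{align}
and for which
\[
\psi(t):=\int_t^\iy|m|^2,\qquad\Phi(t):=\int_t^\iy|m|
\]
are finite. Our goal is to bound $\Phi$ independently of $\sigma$. The constants below do not depend on $\sigma$.

We record two preliminary bounds. Lemma \ref{lem:comp}, applied to $e^{-\sigma t}v(t)$, gives $\osc v(t)\le\int_t^\iy e^{-\sigma(s-t)}\osc\varphi(s)\,ds$. It follows that
\begin{align}\label{chi}
\int_t^\iy|\chi|\le C\Phi(t),\qquad\text{and so}\qquad|v(t)|\le C\Phi(t).
\end{align}
Also, put $\Theta(w):=\max w-\bar\mu\cdot w$. Since $m_x\ge0$ outside $\supp\bar\mu$,
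\begin{align}\label{cone}
m(t)\cdot w=-\sum_xm_x(t)(\max w-w_x)\le C_0|m(t)|\,\Theta(w),\qquad w\in\R^d.
\end{align}

{\bf The $L^2$ bound:} We claim that
\begin{align}\label{L2}
\psi(t)\le C|m(t)|,\qquad\psi(t)\le\frac C{1+t}.
\end{align}
Set $\tilde v(t):=v(t)-(\int_t^\iy\bar\mu\cdot\varphi)\vone$. Since $\bar\mu\cdot\hat\HH(v)\le\bar\mu\bar Qv=0$, equation \eqref{vsigma} gives $\bar\mu\cdot\tilde v\le0$. By \eqref{dual1} for the perturbed system and ($B_4$), we have $\kappa\psi\le\mu\cdot\tilde v$. Fix $t$, and let $M:=\sup_{s\ge t}\max\tilde v(s)\ge0$. Then
\begin{align}\label{psiM}
\kappa\psi(t)\le\mu(t)\cdot\tilde v(t)\le C_0|m(t)|M.
\end{align}
The last inequality is clear if $C_0|m(t)|\ge1$. Otherwise it follows from \eqref{cone} and $\bar\mu\cdot\tilde v\le0$.

To bound $M$, let $Q^*$ be the average of the matrices $Q(\bar u+\one_B)$ over all $B\subseteq[d]$. By concavity, $\hat\HH(w)\le Q^*w+C\vone$ for all $w$. The set $B$ of states that can be reached from a given state under $Q^*$ is closed for $Q(\bar u+\one_B)$. It is not a trap, so it contains $\supp\bar\mu$. Hence $(e^{Q^*})_{xz}\ge c\bar\mu_z$ for all $x,z$.

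Suppose that $M>0$. As $\tilde v(s)\to0$, we have $M=\tilde v_{x_0}(t_0)$ for some $x_0$ and $t_0\ge t$. The vector $y:=M\vone-\tilde v$ is nonnegative on $[t,\iy)$, and there it satisfies
\[
\dot y\le(I-Q^*)y+C(1+|m|)\vone.
\]
Multiply by the nonnegative matrix $e^{(s-t_0)(Q^*-I)}$, integrate over $s\in[t_0,t_0+1]$, and take the component $x_0$. Since $y_{x_0}(t_0)=0$, we obtain
\[
M\le\bar\mu\cdot y(t_0+1)\le C\big(e^{Q^*}y(t_0+1)\big)_{x_0}\le C\big(1+\psi(t)^{1/2}\big).
\]
Together with \eqref{psiM} and $|m|\le2$, this gives first $\psi\le C$, and then $\psi\le C|m|$. Thus $-\dot\psi\ge c\psi^2$, which proves \eqref{L2}.

{\bf Bounding $\Phi$ by the potential:} By \eqref{chi} and Lemma \ref{lem:TV}, there are $\Phi_0,C_1>0$ such that $\Phi(t)\le\Phi_0$ implies
\begin{align}\label{TV}
\sup_{s\ge t}|v(s)|_\iy\le\eps_0,\qquad\int_t^\iy\big(|\hat\HH(v)|+|\dot v|\big)\le C_1\Phi(t).
\end{align}
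We claim that
\begin{align}\label{PhiTheta}
\Phi(t)\le\Phi_0\quad\Longrightarrow\quad\Phi(t)\le C_2\sup_{s\ge t}\Theta(v(s)).
\end{align}
Fix such a $t$ and abbreviate $\Phi=\Phi(t)$. We may assume that $\psi(t)>0$. For $k\ge0$, let $s_k$ be the first time in $[t,\iy)$ at which $\psi$ equals $\psi_k:=2^{-k}\psi(t)$. Let $t_k$ minimize $|m|$ on $[s_k,s_{k+1}]$, and put
\[
b_k:=|m(t_k)|,\qquad g_k:=\psi_k/b_k.
\]
Here $b_k>0$ by \eqref{L2}. We have $\int_{s_k}^{s_{k+1}}|m|\le g_k/2$, and $m$ vanishes after $\lim_ks_k$ if this limit is finite. So $\sum_{k\le K}g_k\ge\Phi$ for some finite $K$.

Apply \eqref{dual2} to two time shifts of the perturbed solution. For $j\ge k+2$, the triangle inequality in $L^2$ gives
\begin{align}\label{shift}
\big(m(t_k)-m(t_j)\big)\cdot\big(v(t_k)-v(t_j)\big)\ge\kappa\big(\psi(t_k)^{1/2}-\psi(t_j)^{1/2}\big)^2\ge c\psi_k.
\end{align}
Comparison with the stationary solution gives likewise $m(t_k)\cdot v(t_k)\ge c\psi_k$.

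We now select indices along which $b_k$ decreases rapidly. Call $k\le K$ a {\it record} if $2^{k/2}g_k\ge2^{i/2}g_i$ for all $i\le k$. For any $k\le K$, the last record $i\le k$ satisfies $g_k\le2^{-(k-i)/2}g_i$. Hence the sum of $g_k$ over the records is at least $\Phi/4$. Moreover, $b_j/b_k\le2^{-(j-k)/2}$ for records $k<j$. Fix an integer $J\ge2$ and put $\delta:=2^{-J/2}$. The records $k_1<\dots<k_N$ in a suitable residue class modulo $J$ satisfy $\sum_ig_{k_i}\ge\Phi/(4J)$. Set
\[
p_i:=v(t_{k_i}),\qquad p_{N+1}:=0,\qquad n_i:=m(t_{k_i})/b_{k_i}.
\]
By \eqref{TV}, $\sum_i|p_{i+1}-p_i|\le C_1\Phi$. Dividing \eqref{shift} and the inequality after it by $b_{k_i}$, we find for $i<j\le N+1$ that
\[
n_i\cdot(p_i-p_j)\ge cg_{k_i}-\delta^{j-i}|p_i-p_j|\ge\beta_i:=cg_{k_i}-\sum_{l=i}^N\delta^{l+1-i}|p_{l+1}-p_l|.
\]
Furthermore,
\[
\sum_{i=1}^N\beta_i\ge\Big(\frac c{4J}-2^{1-J/2}C_1\Big)\Phi=:c_1\Phi,
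\]
and we fix $J$ so large that $c_1>0$. Discard the indices $i\le N$ with $\beta_i<0$. This does not decrease $\sum_i\beta_i$ or increase the length of the polygon. Lemma \ref{lem:length}, with $\eps=c_1/(2C_1)$, yields $\Phi\le C\max_{i,k}n_k\cdot p_i$. By \eqref{cone}, $n_k\cdot p_i\le C_0\Theta(p_i)$. This proves \eqref{PhiTheta}.

{\bf Smallness of $\Theta(v)$:} Fix $\eps>0$. By Proposition \ref{prop:stat} (iii), $\Theta$ vanishes on $Z:=\{w:\hat\HH(w)=0\}$. By compactness, there is $\eps'>0$ such that every $w$ with $|w|_\iy\le\eps_0$ and $|\hat\HH(w)|\le\eps'$ lies within $\eps$ of $Z$ in the maximum norm. Put $\tau:=C_1\Phi_0/\eps'$.

Suppose that $\Phi(t)\le\Phi_0$, and let $s\ge t$. By \eqref{TV}, there are $r\in[s,s+\tau]$ and $w\in Z$ with $|v(r)-w|_\iy\le\eps$. Lemma \ref{lem:comp}, applied to $v-w$, gives
\[
\Theta(v(s))\le2|v(s)-w|_\iy\le2\eps+2\int_s^{s+\tau}|\chi|\le2\eps+C(\tau\psi(t))^{1/2}+C\sigma\tau.
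\]
By \eqref{L2} and \eqref{PhiTheta}, there are therefore $T_\eps,\sigma_\eps>0$, independent of $\eta$, such that for $t\ge T_\eps$ and $\sigma\le\sigma_\eps$,
\begin{align}\label{boot}
\Phi(t)\le\Phi_0\quad\Longrightarrow\quad\Phi(t)\le3C_2\eps.
\end{align}

{\bf Passing to the limit:} Let $3C_2\eps<\Phi_0$ and $\sigma\le\sigma_\eps$. The function $\Phi$ is continuous and tends to zero, and by \eqref{boot} it does not take the value $\Phi_0$ on $[T_\eps,\iy)$. Hence $\Phi(T_\eps)\le3C_2\eps$, and $\Phi(0)\le2T_\eps+\Phi_0$. By \eqref{chi}, the perturbed solutions and their derivatives are bounded uniformly in $\eta$ and in small $\sigma$. Along a sequence $\sigma\to0$, they converge locally uniformly to a solution of \eqref{MFG}. The bounds on $v$ and $\Phi$ pass to the limit for every small $\eps$, and this gives \eqref{decay}.\qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

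\subsection{Proof of (i)}
Let $(u^\eta,\mu^\eta)$ be the solution from Proposition \ref{prop:MFG}, and define $U_0(\eta):=u^\eta(0)$. By the uniqueness in that proposition, $U_0(\bar\mu)=\bar u$ and $u^\eta(t)=U_0(\mu^\eta(t))$. If $\eta_n\to\eta$, the corresponding solutions are relatively compact for locally uniform convergence. Every limit point solves \eqref{MFG}, starts from $\eta$, and satisfies \eqref{decay}, so it equals $(u^\eta,\mu^\eta)$. Thus $U_0$ is continuous, and $(\bar\vr,U_0)$ is a weak solution. Integrating \eqref{dual2} over $\R_+$ for two initial distributions shows that $U_0$ is monotone.

\subsection{Proof of (ii)}
Let $(\tilde\vr,\tilde U)$ be a weak solution, and let $(\tilde u,\tilde\mu)$ be a characteristic from $\eta$. Since $\tilde u$ is bounded, \eqref{dual2} shows that $\tilde\mu\cdot\calD(\tilde u,\bar u)$ and $(\tilde\mu-\bar\mu)\cdot(F(\tilde\mu)-F(\bar\mu))$ are integrable on $\R_+$. By Lemma \ref{lem:coerc} or ($B_4$), the Lipschitz function $\tilde\mu-\bar\mu$ is square integrable, so it tends to zero. Hence $\tilde u(t)\to w:=\tilde U(\bar\mu)$. The derivative of $\tilde u$ then has a limit, which must vanish, so $\HH(w)+F(\bar\mu)=\tilde\vr\,\vone$. By Lemma \ref{lem:basic} (i), $\tilde\vr=\bar\vr$. By Proposition \ref{prop:stat} (i) and (iii), $w-\bar u$ equals a constant $k$ on $\supp\bar\mu$.

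Suppose that all entries of $\eta$ are positive, and write $(u,\mu)=(u^\eta,\mu^\eta)$. Again $(\mu-\tilde\mu)\cdot(u-\tilde u)$ vanishes at $0$ and at infinity, so \eqref{nodiss} holds and $\tilde\mu=\mu$. The entries of $\mu(t)$ remain positive, so $\calD(u,\tilde u)=0$. Therefore $z:=\tilde u-u-k\vone$ solves $-\dot z=Q(u)z$. In terms of the transition matrices of $Q(u(\cdot))$, we have $z(0)=P(0,t)z(t)$ and $\mu(t)=\eta P(0,t)$. Consequently,
\[
\sum_x\eta_x|z_x(0)|\le\sum_x\mu_x(t)|z_x(t)|\xrightarrow[t\to\iy]{}\sum_x\bar\mu_x|w_x-\bar u_x-k|=0.
\]
So $\tilde U=U_0+k\vone$ in the interior of $\Pd$, and by continuity everywhere.

\subsection{Proof of (iii)}
Sufficiency is part (i). For necessity, let $(\vr,U)$ be a weak solution with a characteristic $(u,\mu)$. Apply \eqref{dual2} to this characteristic and its shift by $h\ge0$. By ($B_4$), the Lipschitz function $\mu(\cdot+h)-\mu$ is square integrable, so it tends to zero. Choose $t_n\to\iy$ such that $\mu(t_n)$ converges to some $\bar\mu$, and put $\bar u:=U(\bar\mu)$. Then $(u,\mu)(t_n+h)\to(\bar u,\bar\mu)$ for each $h$. Integrating \eqref{MFG} over $[t_n,t_n+1]$ shows that $(\vr,\bar u,\bar\mu)$ solves \eqref{MFG0}.

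As in part (ii), a characteristic from any $\eta$ converges to $(\bar u,\bar\mu)$. By \eqref{dual2}, it satisfies
\begin{align}\label{budget}
\int_0^\iy\mu\cdot\calD(u,\bar u)\le(\eta-\bar\mu)\cdot(U(\eta)-\bar u).
\end{align}
Suppose that $B$ is a trap, with parameter $s>0$. For $x\in B$, Lemma \ref{lem:basic} gives
\[
\calD_x(u,\bar u)+sQ_x(u)\cdot\one_B=\calD_x(u,\bar u+s\one_B)\ge0.
\]
For $x\notin B$, both terms on the left are nonnegative. Hence $\mu\cdot\calD(u,\bar u)\ge-s\,\dot\mu\cdot\one_B$, and the left side of \eqref{budget} is at least $s(\eta(B)-\bar\mu(B))$. Take $x\in B$ and $\eta=\bar\mu+h(e_x-\bar\mu)$. Dividing by $h$, we get
\[
0<s(1-\bar\mu(B))\le(e_x-\bar\mu)\cdot\big(U(\bar\mu+h(e_x-\bar\mu))-U(\bar\mu)\big).
\]
As $h\to0^+$, this contradicts the continuity of $U$.\qed

\section{Proof of Theorem \ref{thm:classical}}\label{sec:classical}

Assume ($B_3$), and define
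\[
G(u,\mu):=-\sum_x\mu_xD^2\HH_x(u).
\]
For $\mu\in\Pd$, this matrix is symmetric and positive semidefinite, and it annihilates $\vone$. The derivative of $(u,\mu)\mapsto\mu Q(u)$ in the direction $(w,n)$ is $nQ(u)-G(u,\mu)w$. By monotonicity, $n\cdot DF(\mu)n\ge0$ for $n\in\M$.

\subsection{Preliminary Results: Linearized System around a Characteristic}
Let $(\bar\vr,\bar u,\bar\mu)$ be unichain. Fix $\eta\in\Pd$, and let $(u,\mu)$ be the solution from Proposition \ref{prop:MFG} (ii). For $\lambda>0$, put $\|z\|^2:=\int_0^\iy e^{2\lambda t}|z|^2dt$. Let $Y$ be the Banach space of continuous maps $z:\R_+\to\R^d\times\M$ with finite norm $\|z\|+\sup|z|$. Let $X$ be the Banach space of $\calC^1$ maps with $z,\dot z\in Y$. The elements of $X$ tend to zero at infinity.

\begin{lemma}\label{lem:lin}
For all sufficiently small $\lambda$, and all $(A,B)\in Y$ and $n_0\in\M$, the system
\begin{align}\label{lin}
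-\dot w=Q(u)w+DF(\mu)n+A,\qquad\dot n=nQ(u)-G(u,\mu)w+B,\qquad n(0)=n_0
\end{align}
has a unique solution $(w,n)\in X$, which depends continuously on the data.
\end{lemma}

\begin{proof}
Replace $G(u,\mu)$ by $G:=\tau G(u,\mu)$, with $\tau\in[0,1]$. We first prove an a priori estimate that is uniform in $\tau$, using the linearized duality of \cite{CDLL}. Since $Q(u)-\bar Q$ is integrable, \eqref{mixing} and Gronwall's inequality show that the transition matrices of $Q(u(\cdot))$ satisfy $|nP(t,s)|\le Ce^{-c(s-t)}|n|$ for $n\in\M$. Equivalently, $|(P(t,s)w)^\circ|\le Ce^{-c(s-t)}|w|$, where $w^\circ$ denotes the orthogonal projection of $w$ onto $\M$. For $\lambda\le c/2$, Duhamel's formula and Young's convolution inequality give
\begin{align}\label{linest}
\|n\|\le C\big(|n_0|+\|Gw\|+\|B\|\big),\qquad|w^\circ(0)|+\|w^\circ\|\le C\big(\|n\|+\|A\|\big),
\end{align}
with $C$ independent of $\lambda$. Next,
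\[
\frac d{dt}\big(e^{2\lambda t}n\cdot w\big)=e^{2\lambda t}\big(2\lambda\,n\cdot w^\circ-w\cdot Gw-n\cdot DF(\mu)n+B\cdot w^\circ-n\cdot A\big).
\]
Because $G$ is bounded and positive semidefinite, $|Gw|^2\le Cw\cdot Gw$. Integrate the identity over $\R_+$; the boundary term at infinity vanishes along a sequence, since $e^{2\lambda t}n\cdot w$ is integrable. With $E:=|n_0|+\|A\|+\|B\|$, the second bound in \eqref{linest} gives
\[
\|Gw\|^2\le C\lambda\|n\|^2+CE(E+\|n\|).
\]
For small $\lambda$, the first bound in \eqref{linest} now yields $\|n\|+\|Gw\|\le CE$. Fix such a $\lambda$. By Lemma \ref{lem:comp}, $|w(t)|\le C\int_t^\iy(|n|+|A|)$, so $\|w\|+\sup|w|\le C_\lambda E$. Duhamel's formula bounds $\sup|n|$, and the equations bound the derivatives in $Y$. This is the a priori estimate in $X$.

For $\tau=0$ the system is solvable: one solves first for $n$, and then sets $w(t)=\int_t^\iy P(t,s)(DF(\mu)n+A)(s)\,ds$. The method of continuity extends solvability to $\tau=1$.
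\end{proof}

\subsection{Proof of (i) and (ii)}
Under ($B_3$), $\gamma^*$ is locally Lipschitz. Theorem \ref{thm:weak} thus provides a monotone weak solution $U_0$, unique up to a constant. It remains to show that $U_0$ is as regular as $F$ and $\gamma^*$, the case $\calC^1$ being part (i). We argue as in Irwin's proof of the stable manifold theorem \cite{Irw}, but around the trajectory $z^\eta:=(u-\bar u,\mu-\bar\mu)$.

Extend $F$ to a neighborhood of $\Pd$, and set
\[
N(v,m):=\big(\bar\vr\,\vone-\HH(\bar u+v)-F(\bar\mu+m),\ (\bar\mu+m)Q(\bar u+v)\big).
\]
Then $N(0)=0$ and $\dot z^\eta=N(z^\eta)$. By \eqref{decay}, $z^\eta\in X$ for small $\lambda$. Near $z^\eta$, the map $z\mapsto N\circ z$ from $Y$ to $Y$ is of the same class as $N$. Indeed, its $j$-th derivative acts pointwise by $D^jN(z(t))$, and for $j\ge1$ the norm of a pointwise $j$-linear map on $Y$ is at most the supremum of its pointwise norms. The finite-order and H\"older cases then follow from Taylor's formula and uniform continuity on compact sets. In the analytic case, $N$ extends holomorphically to a neighborhood of the closure of the range of $z^\eta$, and the same argument gives complex differentiability.

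Consequently, the map
\[
\Psi(v,m,m_0):=\big((\dot v,\dot m)-N(v,m),\ m(0)-m_0\big)\in Y\times\M
\]
is of this class near its zero $(z^\eta,\eta-\bar\mu)\in X\times\M$. By Lemma \ref{lem:lin}, its derivative with respect to $(v,m)$ is an isomorphism there. The implicit function theorem gives zeros $(v,m)\in X$ that depend on $m_0$ with the same regularity. If $\bar\mu+m_0\in\Pd$, then $\bar\mu+m$ stays in $\Pd$, because it solves a Kolmogorov equation. In that case $(\bar u+v,\bar\mu+m)$ solves \eqref{MFG} and converges to $(\bar u,\bar\mu)$. Proposition \ref{prop:MFG} (i) gives $U_0(\bar\mu+m_0)=\bar u+v(0)$. So $U_0$ has the required regularity near each $\eta\in\Pd$, including the boundary points.

\subsection{Proof of (iii)}
{\bf An obstruction at a stationary point:} Let $(\vr,U)$ be a classical solution for the cost $F^\ell$, and put $b(\eta):=\eta Q(U(\eta))$. For small $h>0$, the map $\eta\mapsto\eta+hb(\eta)$ sends $\Pd$ to itself. By Brouwer's theorem, $b(\bar\mu)=0$ for some $\bar\mu$. With $\bar u:=U(\bar\mu)$, equation \eqref{MEvec} shows that $(\vr-\ell\cdot\bar\mu,\bar u,\bar\mu)$ solves \eqref{MFG0} for the cost $F$. Let $\mathcal K:=\{m\in\M:m\bar Q=0\}$. If $\bar Q$ has $r$ recurrent classes, then $\dim\mathcal K=r-1$. We claim that
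\begin{align}\label{obstruction}
m\cdot DF(\bar\mu)m=0\quad\text{and}\quad\bar\mu\cdot DF(\bar\mu)m+\ell\cdot m=0\qquad\text{for all }m\in\mathcal K.
\end{align}

Write $G:=G(\bar u,\bar\mu)$, $\Lambda:=DU(\bar\mu)$, and $L:=Db(\bar\mu)$, so that $Lm=m\bar Q-G\Lambda m$. Since $b(\bar\mu)=0$ and $DU$ is continuous, the function $\eta\mapsto DU(\eta)b(\eta)$ is differentiable at $\bar\mu$. Differentiating the master equation there, in directions pointing into $\Pd$, and using linearity, we get
\begin{align}\label{riccati}
\bar Q\Lambda m+\Lambda Lm+DF(\bar\mu)m+(\ell\cdot m)\vone=0,\qquad m\in\M.
\end{align}
If $Lm=0$, the scalar product of \eqref{riccati} with $m$ gives $\Lambda m\cdot G\Lambda m+m\cdot DF(\bar\mu)m=0$. Both terms are nonnegative, so both vanish. Hence $G\Lambda m=0$ and $m\in\mathcal K$. The scalar product with $\bar\mu$ gives the second identity in \eqref{obstruction}. So $\ker L\subseteq\mathcal K$, and \eqref{obstruction} holds on $\ker L$. It remains to show that $\dim\ker L\ge r-1$.

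Let $\xi\in\ker\bar Q$ and $x\in\supp\bar\mu$, and let $B$ be the recurrent class of $x$. As $\xi$ is constant on $B$,
\[
Q_x(u)\cdot\xi=\sum_{y\notin B}Q_{xy}(u)(\xi_y-\xi_x).
\]
Each $Q_{xy}$ in this sum is a nonnegative $\calC^1$ function on $\R^d$ that vanishes at $\bar u$, so its gradient vanishes there too. Thus $D^2\HH_x(\bar u)\xi=0$, and $G\xi=0$. It follows that the range of $L$ is orthogonal to $\ker\bar Q$, and has dimension at most $d-r$. Since $\dim\M=d-1$, the claim is proved.

{\bf Conclusion:} Suppose that \eqref{MFG0} has no unichain solution. If it has no solution at all, the first step shows that there is no classical solution for any $\ell$. The same is true under ($B_4$), because \eqref{obstruction} then forces $\mathcal K=\{0\}$, that is, $r=1$. In the remaining case, take $m$ from Proposition \ref{prop:stat} (ii), and choose $\ell$ with $\ell\cdot m>\max_{\eta}|DF(\eta)m|$. The second identity in \eqref{obstruction} then fails at every stationary solution.\qed

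\section{Proofs of Corollaries \ref{cor:H} and \ref{cor:power}}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:H}}
If $Q(u)w\in\R\vone$, then pairing with a stationary distribution gives $Q(u)w=0$. So $Q(u)$ is invertible on $\R^d/\R\vone$ exactly when it is unichain.

Suppose that \eqref{ME} is classically solvable for every monotone $F$ of class $\calC^1$. By Theorem \ref{thm:classical} (iii), \eqref{MFG0} has a unichain solution for every constant $F\in\R^d$. Hence the induced map is onto. For $F\equiv-\HH(u)$, the vector $u$ and any stationary distribution of $Q(u)$ form a solution. By Proposition \ref{prop:stat} (i), $Q(u)$ is unichain. The induced map is therefore a local diffeomorphism, and it is injective by Lemma \ref{lem:basic} (i).

Conversely, suppose that the induced map is a diffeomorphism. Then there is a continuous $\eta\mapsto u(\eta)$ with $\HH(u(\eta))+F(\eta)\in\R\vone$. Brouwer's theorem gives a zero of $\eta Q(u(\eta))$, and hence a unichain solution. Theorem \ref{thm:classical} (i) applies.

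Finally, suppose that the state $o$ can be reached from every other state through forced transitions, whose rates are at least $\mathfrak a>0$. Every $Q(u)$ is then unichain, so the induced map is an injective local diffeomorphism. It is onto if it is proper. Let $\osc\HH(u)\le K$ and $\min u=0$. Evaluating \eqref{meanvalue} with $w=0$ at the extrema of $u$ gives $|\HH(u)|_\iy\le K+|\HH(0)|_\iy$. For a forced transition $y\to z$, concavity and \eqref{meanvalue} give, respectively,
\begin{align*}
\mathfrak a(\max u-u_z)&\le\HH_y(0)-\HH_y(u)+|Q_{yy}(0)|(\max u-u_y),\\
\mathfrak a\,u_z&\le\HH_y(u)-\HH_y(u_ye_y).
\end{align*}
Follow a forced path to $o$ from a maximum of $u$, and another from a minimum. These inequalities bound $\max u-u_o$ and $u_o$ in terms of $K$, which proves properness.\qed

\subsection{Proof of Corollary \ref{cor:power}}
A measure $\eta$ is supported in $\argmin F(\eta)$ exactly when it is the projection of $\eta-F(\eta)$ onto $\Pd$. Such a measure $\bar\mu$ exists by Brouwer's theorem, and it is unique by ($B_4$). With $q'=q/(q-1)$,
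\[
\HH_x(u)=-\frac1{q'}\sum_{y\sim x}(u_x-u_y)_+^{q'},\qquad Q_{xy}(u)=(u_x-u_y)_+^{q'-1}\quad\text{for }y\sim x.
\]
Every jump strictly decreases $u$. So the recurrent states of $Q(u)$ are absorbing, and they are the states where $\HH_x(u)=0$. Since $\HH\le0$, every solution of \eqref{MFG0} has the measure $\bar\mu$, the value $\bar\vr=\min F(\bar\mu)$, and the set of absorbing states $W$.

To construct a solution, fix $z\in\supp\bar\mu$ and let
\[
\mathcal U:=\{u\in\R^d:u_z=0,\ \HH(u)+F(\bar\mu)\ge\bar\vr\,\vone\}.
\]
This set contains $0$, is stable under componentwise maxima, and is compact because the graph is connected. Let $\bar u$ be its greatest element. For $\bar u$ the constraint is an equality at $z$, because $\HH_z\le0$. It is an equality at every $x\ne z$, since otherwise $\bar u_x$ could be increased. The states of $W$ are then absorbing, so $(\bar\vr,\bar u,\bar\mu)$ solves \eqref{MFG0}. As $H$ is $\calC^2$ for $q<2$, part (ii) follows from Theorem \ref{thm:classical}.

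For (i), let $B\ne\emptyset$ be closed for $Q(\bar u+s\one_B)$, with $s>0$. Then $z\in B$, since otherwise Lemma \ref{lem:basic} (iii) and \eqref{meanvalue} would give $\bar u+s\one_B\in\mathcal U$. Adjacent states of $W$ have the same value of $\bar u$, so if $B$ contains one of them, it contains the other. Thus $B$ contains the component of $z$ in $W$. If this component contains $\supp\bar\mu$, the solution is trap-free.

Conversely, let $(\bar\vr,\tilde u,\bar\mu)$ be a trap-free solution, and let $B$ be a connected component of $\argmin\tilde u$. Then $B\subseteq W$, and $B$ is closed for $Q(\tilde u+s\one_B)$ when $s$ is small. Hence the connected set $B$ contains $\supp\bar\mu$. Theorem \ref{thm:weak} (iii) completes the proof.\qed

\end{document}
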